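\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\WW}{W^{1,\infty}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\pu}{{\cdot}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\Lin}{\operatorname{Lin}}

\begin{document}
\title[Exponential stability by compactness]
{A compactness proof of the exponential stability criterion for
nonautonomous equations with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maroto, N\'u\~nez and Obaya proved that an invariant compact set of a
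family of nonautonomous equations with state-dependent delay is
exponentially stable, in the Lipschitz norm or in the supremum norm,
if and only if its upper Lyapunov exponent is negative. A short proof of
this theorem is given. Both directions follow from the fact that
normalized differences of solutions accumulate on solutions of the
variational equation. No variation of constants formula, spectral theory
or differentiability theorem for the semiflow is used. The two original
versions of the theorem are obtained at once, and their Lipschitz
conditions on the delay and on its derivative turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Linearization is a delicate matter for state-dependent delay differential
equations (SDDEs), because their right-hand sides are in general not
Fr\'echet differentiable on the space of continuous functions. Principles
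of linearized stability have nevertheless been obtained by many authors,
among them Cooke and Huang~\cite{cohu} and Stumpf~\cite{stum} for
equilibria, and Hartung~\cite{hart} and Mallet-Paret and
Nussbaum~\cite{mpnu} for periodic solutions. The survey of Hartung
{\em et al.}~\cite{hkww} contains further references.

This paper deals with the nonautonomous version of the principle, due to
Maroto, N\'u\~nez and Obaya~\cite{mno}. Given a continuous flow
$(t,\w)\mapsto\w\pu t$ on a compact metric space $\W$, the equations
\begin{equation}\label{1.eq}
 \dot y(t)=F\big(\w\pu t,y(t),y(t-\tau(\w\pu t,y_t))\big)\,,
 \qquad t\ge0\,,\quad\w\in\W\,,
\end{equation}
with delay in $[0,r]$, generate a skew-product semiflow whose fiber is the
space of Lipschitz functions on $[-r,0]$. Let $\mK$ be a compact invariant
set. Theorem~4.2 of~\cite{mno} states that three properties are
equivalent: its upper Lyapunov exponent $\lambda_\mK$ is negative; it is
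exponentially stable for the supremum norm; and it is exponentially stable
for the Lipschitz norm. There, $\tau$ and its derivative are assumed to be
Lipschitz on bounded sets. Theorem~5.2 of~\cite{mno} assumes this only on
compact sets, and obtains the estimate in the supremum norm with constants
which depend on a bound for the Lipschitz norm of the initial datum. An
application to neural networks is given by Elia {\em et al.}~\cite{emno}.

The proof in~\cite{mno} has four ingredients. The spectral theory of
linear skew-product semiflows, applied over a lifting of $\mK$ to a flow,
turns the condition $\lambda_\mK<0$ into a uniform bound for the
variational equation. Three lemmas estimate the nonlinear remainder. The
variation of constants formula combines these estimates, separately on
$[0,r]$ and on $[r,\infty)$. And the converse rests on a theorem on the
differentiability of the solutions with respect to their initial data.

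We use none of them. Take $0<\beta<-\lambda_\mK$, and suppose that there
are smaller and smaller perturbations of orbits of $\mK$ which have not
shrunk by the factor $e^{-\beta t}$ at any time $t$ of longer and longer
intervals $[r,m]$. Divided by their initial sizes, they accumulate on a
solution of the variational equation whose exponent is at least $-\beta$.
This contradicts the very definition of $\lambda_\mK$. Hence every small
perturbation does shrink by that factor within a bounded time, and it
remains to iterate. The same passage to the limit proves the converse.
Since $\tau$ only needs to be continuously differentiable, the conclusion
of Theorem~4.2 of~\cite{mno} is reached under hypotheses weaker than those
of its Theorem~5.2.

The individual devices are known. The work closest in spirit
is~\cite{stum}, which gives an elementary proof for equilibria of
autonomous SDDEs by iterating a time-$t$ map. Obtaining contraction times
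by compactness and then concatenating them is the idea of the uniformity
lemma of Fenichel~\cite{feni}. Limits of normalized solutions are familiar
from the work of Sacker and Sell~\cite{sase} and, for delay equations,
of Mallet-Paret~\cite{mall}. Lemma~\ref{3.lema}(i) is a form of Hadamard
differentiability, and is related to the almost Fr\'echet
differentiability used in~\cite{mpnu} and to the smoothness condition of
Walther~\cite{walt}. The contribution of this paper is to apply the
uniformity argument directly to the nonlinear equation, so that no uniform
decay estimate for the linear one has to be proved and then perturbed.

The paper is organized as follows. Section~\ref{sec2} fixes the setting and
recalls the well-posedness of~\eqref{1.eq}, which is needed to state the
theorem and is the only result on SDDEs that we quote. Section~\ref{sec3}
defines $\lambda_\mK$ and differentiates the vector field along $\mK$.
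Section~\ref{sec4} contains the theorem and its proof.

\section{Some preliminaries}\label{sec2}
Fix $r>0$. We write $C$ for $C([-r,0],\R^n)$ with the supremum norm, $C^1$
for its subset of continuously differentiable functions, and $\WW$ for the
space of Lipschitz functions in $C$, with
$\n{x}_{\WW}:=\max\{\n{x}_C,\n{\dot x}_{L^\infty}\}$. The segments of a
function $y$ are $y_t(s):=y(t+s)$ for $s\in[-r,0]$. Derivatives at the end
points of an interval are one-sided. Our conditions on~\eqref{1.eq} keep
the labels which they have in~\cite{mno}:
\begin{itemize}
\item[H1] The map $F\colon\W\times\R^n\times\R^n\to\R^n$ is continuous and
 has jointly continuous partial derivatives $D_2F$ and $D_3F$.
\item[H2(1)] The map $\tau\colon\W\times C\to[0,r]$ is continuous and has
 a continuous partial derivative $D_2\tau\colon\W\times C\to\Lin(C,\R)$.
\end{itemize}
Thus \eqref{1.eq} reads $\dot y(t)=f(\w\pu t,y_t)$ for the continuous map
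\[
 f\colon\W\times C\to\R^n,\qquad
 f(\w,x):=F\big(\w,x(0),x(-\tau(\w,x))\big)\,.
\]
The next statement is part of Theorem~3.3 and Corollary~3.4
of~\cite{mno1}.

\begin{teor}\label{2.wp}
Assume {\rm H1} and {\rm H2(1)}.
\begin{itemize}
\item[\rm(i)] For $(\w,x)\in\W\times\WW$, equation \eqref{1.eq} has exactly
 one maximal solution $y(\pu,\w,x)\colon[-r,b_{\w,x})\to\R^n$ with $y_0=x$.
 It is continuously differentiable on $[0,b_{\w,x})$. Its segments
 $u(t,\w,x):=y_t$ lie in $\WW$, and
 $u(s+t,\w,x)=u(t,\w\pu s,u(s,\w,x))$ whenever the right-hand side is
 defined.
\item[\rm(ii)] If this solution is bounded, then $b_{\w,x}=\infty$.
\item[\rm(iii)] The map $\Pi(t,\w,x):=(\w\pu t,u(t,\w,x))$ is a continuous
 semiflow on each positively $\Pi$-invariant compact subset of
 $\W\times\WW$.
\end{itemize}
\end{teor}

\begin{hipos}\label{2.hipos}
The maps $F$ and $\tau$ satisfy H1 and H2(1). The set $\mK$ is nonempty,
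compact in $\W\times\WW$, positively $\Pi$-invariant, and contained in
$\W\times C^1$.
\end{hipos}

\begin{nota}\label{2.nota}
These hypotheses follow from each of Hypotheses~4.1 and~5.1 of~\cite{mno}.
Indeed, both include H1 and H2(1), and both require every
$(\w,\bar x)\in\mK$ to have a backward extension in $\mK$. Then $\bar x$ is
the segment at time $r$ of a solution, and hence $\bar x\in C^1$.
\end{nota}

The points of $\mK$ will be written $p=(\w,\bar x)$, and
$p\pu t:=\Pi(t,p)$. Observe that, if $(\w_m,\bar x_m)\to(\w,\bar x)$ in
$\mK$, then the continuous functions $\dot{\bar x}_m$ converge uniformly to
$\dot{\bar x}$.

\section{The variational equation}\label{sec3}
Let Hypotheses~\ref{2.hipos} hold. For $p=(\w,\bar x)\in\mK$ and $\phi\in C$
we put $\theta:=-\tau(p)$, $a:=(\bar x(0),\bar x(\theta))$, and
\[
 L(p)\phi:=D_2F(\w,a)\,\phi(0)
 +D_3F(\w,a)\big(\phi(\theta)-\dot{\bar x}(\theta)\,D_2\tau(p)\phi\big)\,.
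\]
This formula shows that $(p,\phi)\mapsto L(p)\phi$ is continuous on
$\mK\times C$ and, $\mK$ being compact, that
$|L(p)\phi|\le\ell\,\n{\phi}_C$ for a constant $\ell\ge1$. Hence the linear
{\em variational equation}
\begin{equation}\label{3.var}
 \dot z(t)=L(p\pu t)\,z_t\,,\qquad t\ge0\,,
\end{equation}
has a unique solution on $[-r,\infty)$ for each initial datum $z_0=v\in C$.
We write $\Phi(t,p)v:=z_t$. For $X=C$ and $X=\WW$, with $\ln0=-\infty$, set
\[
 \lambda_\mK^X:=\sup_{p\in\mK,\;v\in X}\;
 \limsup_{t\to\infty}\frac1t\,\ln\n{\Phi(t,p)v}_X\,.
\]
The following equality is Theorem~3.10(v) of~\cite{mno}. We include a
direct proof.

\begin{prop}\label{3.igual}
Under Hypotheses~{\rm\ref{2.hipos}}, $\lambda_\mK^C=\lambda_\mK^{\WW}$.
\end{prop}
\begin{proof}
If $z$ solves \eqref{3.var} and $t\ge r$, then $z_t\in\WW$ and
\[
 \n{z_t}_C\le\n{z_t}_{\WW}\le\ell\,\max\{\n{z_{t-r}}_C,\n{z_t}_C\}\,.
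\]
So $z$ has the same exponent in both norms. This is also the exponent of
$t\mapsto z_{r+t}=\Phi(t,p\pu r)z_r$, whose initial datum lies in $\WW$.
Hence both suprema are taken over the same set of values.
\end{proof}

\begin{defi}
This common value $\lambda_\mK$ is the {\em upper Lyapunov exponent\/} of
$\mK$.
\end{defi}

All that we need to know about the nonlinearity is contained in the next
lemma, which concerns the increments
\[
 \Delta(p,v):=f(\w,\bar x+v)-f(\w,\bar x)\,,\qquad
 p=(\w,\bar x)\in\mK\,,\quad v\in C\,.
\]

\begin{lema}\label{3.lema}
Assume Hypotheses~{\rm\ref{2.hipos}}.
\begin{itemize}
\item[\rm(i)] If $p_m\to p$ in $\mK$, $\phi_m\to\phi$ in $C$ and
 $h_m\to0^+$, then
 \[
  \Delta(p_m,h_m\phi_m)/h_m\to L(p)\phi\,.
 \]
\item[\rm(ii)] There are $M\ge1$ and $\delta_0>0$ such that
 $|\Delta(p,v)|\le M\n{v}_C$ whenever $p\in\mK$ and $\n{v}_C\le\delta_0$.
\end{itemize}
\end{lema}
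\begin{proof}
(i) Write $p_m=(\w_m,\bar x_m)$ and $x_m:=\bar x_m+h_m\phi_m$. Both
$\theta_m:=-\tau(\w_m,x_m)$ and $\bar\theta_m:=-\tau(\w_m,\bar x_m)$ tend
to $\theta=-\tau(p)$. We apply the fundamental theorem of calculus to
$\tau$, to $\bar x_m$ and to $F$; each time, the integrand converges
uniformly in $s$ by continuity. First,
\[
 \frac{\theta_m-\bar\theta_m}{h_m}
 =-\int_0^1D_2\tau(\w_m,\bar x_m+s\,h_m\phi_m)\,\phi_m\,ds
 \;\to\;-D_2\tau(p)\phi\,.
\]
Next, since $\dot{\bar x}_m\to\dot{\bar x}$ and $\phi_m\to\phi$ uniformly,
\[
\begin{split}
 \frac{x_m(\theta_m)-\bar x_m(\bar\theta_m)}{h_m}
 &=\phi_m(\theta_m)+\frac{\theta_m-\bar\theta_m}{h_m}
 \int_0^1\dot{\bar x}_m\big(\bar\theta_m+s(\theta_m-\bar\theta_m)\big)\,ds\\
 &\to\;\phi(\theta)-\dot{\bar x}(\theta)\,D_2\tau(p)\phi\,.
\end{split}
\]
Also, $(x_m(0)-\bar x_m(0))/h_m\to\phi(0)$. Finally, the points
$a_m:=(x_m(0),x_m(\theta_m))$ and
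$\bar a_m:=(\bar x_m(0),\bar x_m(\bar\theta_m))$ tend to $a$, so that, with
$DF:=(D_2F,D_3F)$,
\[
 \frac{\Delta(p_m,h_m\phi_m)}{h_m}
 =\int_0^1DF\big(\w_m,\bar a_m+s(a_m-\bar a_m)\big)\,
 \frac{a_m-\bar a_m}{h_m}\,ds\;\to\;L(p)\phi\,.
\]

(ii) Otherwise, for each $m\in\N$ there are $p_m\in\mK$ and $v_m\in C$ with
$0<\n{v_m}_C\le m^{-2}$ and $|\Delta(p_m,v_m)|>h_m:=m\,\n{v_m}_C$. Then
$h_m\to0$ and $\phi_m:=v_m/h_m\to0$. Along a subsequence for which $(p_m)$
converges, (i) gives $\Delta(p_m,v_m)/h_m\to0$, a contradiction.
\end{proof}

\section{Exponential stability of invariant compact sets}\label{sec4}
We can now state the main result. In view of Remark~\ref{2.nota}, the
equivalence of (1), (2) and (3) contains Theorem~4.2 of~\cite{mno}, and
that of (1), ($2'$) and (3) contains its Theorem~5.2. Let
$\rho_0:=\max\{\n{\bar x}_{\WW}\,|\;(\w,\bar x)\in\mK\}$.

\begin{teor}\label{4.teo}
Under Hypotheses~{\rm\ref{2.hipos}}, these four properties are equivalent.
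\begin{itemize}
\item[\rm(1)] $\lambda_\mK<0$.
\item[\rm(2)] There are $\beta>0$, $k_1\ge1$ and $\delta_1>0$ with the
 following property. For all $(\w,\bar x)\in\mK$ and $x\in\WW$ with
 $\n{x-\bar x}_C\le\delta_1$, we have $b_{\w,x}=\infty$ and
 \[
  |y(t,\w,x)-y(t,\w,\bar x)|\le k_1e^{-\beta t}\,\n{x-\bar x}_C
  \quad\text{for }t\ge-r\,,
 \]
 and consequently
 \[
  \n{u(t,\w,x)-u(t,\w,\bar x)}_C
  \le k_1e^{\beta r}e^{-\beta t}\,\n{x-\bar x}_C\quad\text{for }t\ge0\,.
 \]
\item[\rm($2'$)] There is $\beta>0$ such that, for each $\rho>\rho_0$, the
 property in {\rm(2)} holds for those $x$ with $\n{x}_{\WW}\le\rho$, with
 positive constants $k_1$ and $\delta_1$ depending on $\rho$.
\item[\rm(3)] There are $\beta>0$, $k_2\ge1$ and $\delta_2>0$ with the
 following property. For all $(\w,\bar x)\in\mK$ and $x\in\WW$ with
 $\n{x-\bar x}_{\WW}<\delta_2$, we have $b_{\w,x}=\infty$ and
 \[
  \n{u(t,\w,x)-u(t,\w,\bar x)}_{\WW}
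  \le k_2\,e^{-\beta t}\,\n{x-\bar x}_{\WW}\quad\text{for }t\ge0\,.
 \]
\end{itemize}
When they hold, every $\beta\in(0,-\lambda_\mK)$ can be used in {\rm(2)},
{\rm($2'$)} and {\rm(3)}, with suitable values of the other constants, and
no $\beta>-\lambda_\mK$ can.
\end{teor}

The proof uses two lemmas on the differences of solutions. For
$p=(\w,\bar x)\in\mK$ and $v\in\WW$, let
\[
 d(t)=d(t,p,v):=y(t,\w,\bar x+v)-y(t,\w,\bar x)\,,\qquad
 -r\le t<b_{\w,\bar x+v}\,,
\]
with segments $d_t=d_t(p,v)\in\WW$. By Theorem~\ref{2.wp}(i), for $s,t\ge0$,
\begin{equation}\label{4.dif}
 d_0=v\,,\qquad \dot d(t)=\Delta(p\pu t,d_t)\,,\qquad
 d_{s+t}(p,v)=d_t\big(p\pu s,d_s(p,v)\big)\,,
\end{equation}
whenever the right-hand sides are defined. From now on,
Hypotheses~\ref{2.hipos} are in force, and $M$ and $\delta_0$ are the
constants of Lemma~\ref{3.lema}(ii).

\begin{lema}\label{4.gron}
Let $T>0$, $p\in\mK$ and $v\in\WW$, with $\n{v}_C<\delta_0\,e^{-MT}$. Then
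$d(\pu,p,v)$ is defined on $[-r,T]$, and
\[
 \n{d_t}_C\le e^{Mt}\,\n{v}_C\quad\text{and}\quad
 |\dot d(t)|\le Me^{Mt}\,\n{v}_C\quad\text{for }t\in[0,T]\,.
\]
\end{lema}
\begin{proof}
Put $b:=b_{\w,\bar x+v}$ and $J:=[0,T]\cap[0,b)$. As long as $t\in J$ and
$\n{d_s}_C\le\delta_0$ on $[0,t]$, \eqref{4.dif} and
Lemma~\ref{3.lema}(ii) give
$\n{d_t}_C\le\n{v}_C+M\int_0^t\n{d_s}_C\,ds$, and hence
$\n{d_t}_C\le e^{Mt}\n{v}_C<\delta_0$ by Gronwall's inequality. So there is
no first time in $J$ at which $\n{d_t}_C=\delta_0$, and both estimates hold
on $J$. If $b\le T$, then $y(\pu,\w,\bar x+v)$ would be bounded, against
Theorem~\ref{2.wp}(ii).
\end{proof}

\begin{lema}\label{4.lim}
Let $p_m\to p$ in $\mK$, $h_m\to0^+$, and $v_m\in\WW$ with $\n{v_m}_C=1$.
Put $z^m:=d(\pu,p_m,h_mv_m)/h_m$. Then, along a subsequence:
\begin{itemize}
\item[\rm(i)] there is $w\in C$ such that $z^m_{r+t}\to\Phi(t,p\pu r)w$ in
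 $C$ for all $t\ge0$;
\item[\rm(ii)] if $v_m=v$ for all $m$, then $z^m_t\to\Phi(t,p)v$ in $C$ for
 all $t\ge0$.
\end{itemize}
\end{lema}
\begin{proof}
For each $T>0$ and all large $m$, Lemma~\ref{4.gron} shows that $z^m$ is
defined on $[-r,T]$, and that $|z^m|$ and $|\dot z^m|$ are at most
$Me^{MT}$ on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal
argument, a subsequence converges to a continuous function $z$ uniformly on
the compact subsets of $[0,\infty)$. For (i), put $c:=r$. For (ii), put
$c:=0$ and extend $z$ to $[-r,0]$ by $v$. In both cases $z^m_s\to z_s$ in
$C$ for every $s\ge c$. By \eqref{4.dif}, for $t\ge c$ and large $m$,
\[
 z^m(t)=z^m(c)+\int_c^t\frac{\Delta(p_m\pu s,h_mz^m_s)}{h_m}\,ds\,.
\]
The integrand is $\dot z^m(s)$, so it is bounded by $Me^{Mt}$. Since
$p_m\pu s\to p\pu s$ by Theorem~\ref{2.wp}(iii), Lemma~\ref{3.lema}(i)
shows that it converges for each $s$ to $L(p\pu s)z_s$, which is continuous
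in $s$. By dominated convergence, $z$ solves \eqref{3.var} on $[c,\infty)$;
that is, $z_{c+t}=\Phi(t,p\pu c)z_c$ for $t\ge0$. This proves (i), with
$w:=z_r$, and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4.teo}]
(1)$\Rightarrow$(2) Fix any $\beta\in(0,-\lambda_\mK)$. We claim that there
are $T\ge r$ and $\delta_1\in(0,\delta_0\,e^{-MT})$ such that, for all
$p\in\mK$ and $v\in\WW$ with $\n{v}_C\le\delta_1$,
\begin{equation}\label{4.claim}
 \n{d_s(p,v)}_C\le e^{-\beta s}\,\n{v}_C
 \quad\text{for some }s=s(p,v)\in[r,T]\,.
\end{equation}
If not, then for each integer $m\ge r$ the claim fails for $T=m$ and
$\delta_1=\delta_0\,e^{-Mm}/2$. As \eqref{4.claim} is trivial for $v=0$, we
obtain $p_m\in\mK$, $h_m\to0^+$ and $v_m\in\WW$ with $\n{v_m}_C=1$ such that
\[
 \n{d_s(p_m,h_mv_m)}_C/h_m>e^{-\beta s}\quad\text{for all }s\in[r,m]\,.
\]
Along a subsequence, $p_m\to p\in\mK$. Lemma~\ref{4.lim}(i) then provides
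$w\in C$ with $\n{\Phi(t,p\pu r)w}_C\ge e^{-\beta(r+t)}$ for all $t\ge0$.
Hence $\lambda_\mK\ge-\beta$, and this contradiction proves the claim.

Now take $p\in\mK$ and $v\in\WW$ with $\n{v}_C\le\delta_1$, and let
$d=d(\pu,p,v)$. Suppose that $d$ is defined up to a time $t_j\ge0$ with
\begin{equation}\label{4.ind}
 \n{d_{t_j}}_C\le e^{-\beta t_j}\,\n{v}_C\,,
\end{equation}
as is the case for $t_0:=0$. Then $\n{d_{t_j}}_C\le\delta_1$, so
Lemma~\ref{4.gron} and \eqref{4.claim} apply to the pair
$(p\pu t_j,d_{t_j})$. By \eqref{4.dif}, $d$ is defined up to $t_j+T$;
inequality \eqref{4.ind} holds at some $t_{j+1}\in[t_j+r,t_j+T]$; and
\[
 \n{d_t}_C\le e^{MT}e^{-\beta t_j}\,\n{v}_C
 \le e^{(M+\beta)T}e^{-\beta t}\,\n{v}_C
 \quad\text{for }t\in[t_j,t_{j+1}]\,.
\]
Since $t_j\ge jr$, these intervals cover $[0,\infty)$. The required bound
for $|d(t)|$ is trivial on $[-r,0]$, so (2) holds with
$k_1:=e^{(M+\beta)T}$.
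\smallskip

(2)$\Rightarrow$($2'$) This is immediate, with the same $\beta$.
\smallskip

($2'$)$\Rightarrow$(3) Take the constants $k_1$ and $\delta_1$ for
$\rho:=\rho_0+1$, and put $k:=\max\{1,k_1e^{\beta r}\}$ and
$\delta_2:=\min\{1,\delta_1,\delta_0/k\}$. Let $p=(\w,\bar x)\in\mK$ and
$\n{v}_{\WW}<\delta_2$. Then $\n{\bar x+v}_{\WW}\le\rho$, so $d$ is
globally defined and $\n{d_t}_C\le k\,e^{-\beta t}\n{v}_C\le\delta_0$ for
$t\ge0$. By \eqref{4.dif} and Lemma~\ref{3.lema}(ii),
\[
 \max\{|d(t)|,|\dot d(t)|\}\le Mk\,e^{-\beta t}\,\n{v}_{\WW}
\]
for $t\ge0$. The same is true almost everywhere on $[-r,0]$, where $d=v$.
Hence (3) holds with the same $\beta$ and $k_2:=Mk\,e^{\beta r}$.
\smallskip

(3)$\Rightarrow$(1) Let $p\in\mK$ and $v\in\WW$ with $\n{v}_C=1$. For large
$m$, (3) gives $m\,\n{d_t(p,v/m)}_C\le k_2\,e^{-\beta t}\n{v}_{\WW}$ for all
$t\ge0$. By Lemma~\ref{4.lim}(ii) with $p_m=p$ and $h_m=1/m$,
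\[
 \n{\Phi(t,p)v}_C\le k_2\,e^{-\beta t}\,\n{v}_{\WW}\quad\text{for }t\ge0\,.
\]
Each solution of \eqref{3.var} has the same exponent in both norms, as seen
in the proof of Proposition~\ref{3.igual}. By linearity,
$\lambda_\mK=\lambda_\mK^{\WW}\le-\beta<0$.
\smallskip

The first implication allows any $\beta\in(0,-\lambda_\mK)$, the next two
preserve $\beta$, and the last one gives $\beta\le-\lambda_\mK$. This
proves the final assertion.
\end{proof}

\end{document}
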